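\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[noend]{algorithmic}

\newcommand{\ex}{{\mathbb E}}
\newcommand{\del}{{\tt del}}
\newcommand{\scs}{{\tt scs}}
\newcommand{\tour}{{\bf Tour}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Competitive Ratio of the $k$-Client Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the {\em $k$-client problem}, a single server moves in a metric space to serve $k$ clients. Each client has a sequence of requests and reveals its next request only when the previous one has been served. Alborzi, Torng, Uthaisombut, and Wagner introduced the problem in 1997 and showed that its deterministic competitive ratio lies between $\Omega(\log k)$ and $2k-1$.

We close this gap. On {\em every} metric space with $n\geq 2$ points, the deterministic and randomized competitive ratios are both $\Theta(\min\{k,n\})$, for total distance as well as for average completion time. In particular, the ratio is $\Theta(k)$ on the line. The offline strategy in the proof resembles {\em preemptive service}, an algorithmic technique from online service with delay. In our instances, all clients can share one tour if a few of their requests are served out of turn, but no online algorithm can tell which requests these are.
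\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider a server that starts at a given point of a metric space and is shared by $k$ clients. Each client has a finite sequence of requests, which are points that the server must visit in order. The server sees only the first unserved request of each client, and the next one appears as soon as this one is served. The {\em completion time} of a request is the distance that the server has traveled when it serves the request. The goal is to minimize either the {\em total distance} traveled or the {\em average completion time}. This is the {\em $k$-client problem} of Alborzi, Torng, Uthaisombut, and Wagner~\cite{ATUW}. An algorithm has competitive ratio $R$ if, on every input, its expected cost is at most $R$ times the offline optimum, plus a constant that does not depend on the requests.

The problem models a device shared by processes that block on their requests. A disk arm serving $k$ programs is the case of the line, and a machine that must be reconfigured between operations of different types is the case of the uniform metric. The scheduler gains by making one movement serve many clients, and it has to arrange this without knowing where the clients will go next.

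A ratio of $2k-1$ for total distance is obtained by giving up on sharing and serving the clients one after another. Alborzi {\em et al.}~\cite{ATUW} gave tight analyses of several disk scheduling rules, none of which improves on this bound. They also proved a deterministic lower bound of $\frac12\log_2 k+1$ when $k$ is a power of $2$. To our knowledge, the exponential gap between these bounds has remained open. We show that the linear bound is the right one, even with randomization, and on every metric space with enough points.

\begin{theorem}
\label{thm:main}
Fix any metric space with $n\geq 2$ points, where $n$ may be infinite. For both total distance and average completion time, every randomized algorithm for the $k$-client problem has a competitive ratio of $\Omega(\min\{k,n\})$, and there is a deterministic algorithm with a competitive ratio of $O(\min\{k,n\})$. The hidden constants are absolute.
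\end{theorem}

To see where the difficulty lies, suppose that the server is going to visit the points $1,2,\ldots,m$ of a uniform metric on behalf of some clients, and that one more client has the sequence $m,1,2,\ldots,m$. If the server just follows its tour, this client is blocked until the very end and then needs a second tour. If the server first makes a detour to $m$, all remaining requests of the client are served for free. The detour is an instance of {\em preemptive service}: a request is served before the tour reaches it, at a small cost, to avoid a large cost later.

Preemptive service is the central idea in the work of Azar, Ganesh, Ge, and Panigrahi~\cite{AGGP} on online service with delay. Their algorithm attaches extra service to a trip that it has to make anyway. It selects the extra requests by {\em time forwarding}, that is, by looking into the future separately at each scale. They also show that the selection cannot be made well when the future is hidden. A similar contrast appears in our lower bound. Of course, the example above does not suffice, since an online server can afford to try the detour. We need instances in which a few useful detours are hidden among so many useless ones that hedging is about as expensive as serving the client alone.

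\smallskip\noindent{\bf A single client and a known tour.}
Write the tour as a word $h$ and the client's requests as a word $\sigma$. Let $\del(\sigma,h)$ be the least number of letters whose deletion turns $\sigma$ into a subsequence of $h$. These are the requests that an offline server serves by detours.

\smallskip\noindent
{\em An {\bf online aligner} knows $h$ and reads $\sigma$ one letter at a time. Before reading the next letter, it must either pay $1$ for the current letter, or match it to an equal letter of $h$ that lies after all previously matched letters.}

\begin{theorem}
\label{thm:align}
Let $c=1/3060$. For every $\epsilon>0$, there are a nonempty word $h$ and a random word $\sigma$ of a fixed length at most $|h|$, over a finite alphabet, such that $\ex[\del(\sigma,h)]\leq\epsilon|h|$, while every online aligner has expected cost at least $c|h|$.
\end{theorem}

\noindent
The point is that $c$ does not depend on $\epsilon$. We take $\epsilon=1/k$, so that the offline detours of all $k$ clients together cost no more than the tour.

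\smallskip\noindent{\bf Generalization to $k$ clients.}
Next, we arrange that the online costs of different clients add up. It is convenient to do this in the following game.

\smallskip\noindent
{\em In the {\bf supersequence game}, there are $k$ words of length at most $L$, and the player sees the first unconsumed letter of each. In one step, the player emits a letter and may consume one letter from each word that currently shows it. The player may stop at any time. Its cost is the number of steps, plus $L$ for every unfinished word. We write $\scs$ for the length of a shortest common supersequence of the words.}

\begin{theorem}
\label{thm:game}
Let $n\geq 8k/c$ be finite. For arbitrarily large $L$, there is a distribution over $k$ words of length at most $L$, on an alphabet of size $n$, such that $\ex[\scs]\leq 2L$, while every player has expected cost at least $ckL/4$.
\end{theorem}

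\noindent
Every metric space with $n$ points simulates this game up to a constant factor, which gives the lower bound in Theorem~\ref{thm:main}. The option to stop is needed only for average completion time. In all lower bounds against a fixed distribution, we fix the random choices of the algorithm and treat it as deterministic.

\smallskip\noindent{\bf Open Problems.}
We have not optimized constants, and the exact ratio on general metrics remains open. Our request sequences are also extremely long compared to $k$. It would be interesting to know the competitive ratio when the number of requests is polynomial in $k$.

After an outline of the techniques and of related work, we prove the upper bound in Section~\ref{sec:algo}. Theorem~\ref{thm:align} is proved in Section~\ref{sec:single}, and Theorem~\ref{thm:game} in Section~\ref{sec:many}. Section~\ref{sec:metrics} transfers the lower bound to arbitrary metric spaces.

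\subsection{Our Techniques}

\noindent{\bf Preemptive Service as a Change of Offset.}
Suppose that the client's $t$th request is served at position $p$ of the tour, and call $p-t$ the {\em offset}. A preemptively served request lowers the offset, and an unused position of the tour raises it. If the tour is barely longer than the client's sequence, then every increase must eventually be paid for by a decrease. Aligning thus amounts to moving on the line of offsets, where each request specifies the offsets at which it is free.

\smallskip\noindent{\bf Time Forwarding at Every Scale.}
We encode a vector of bits in the offset, one bit per scale. A request is free if these bits agree with a random target vector noticeably more often than chance. Each target bit is redrawn periodically, just fast enough that reacting to it is not worthwhile. The offline server forwards time separately at each scale, looks at many upcoming draws, and moves to their majority. This gives it only a slight advantage per scale, but it moves rarely, and the advantages of many scales add up.

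\smallskip\noindent{\bf Encoding Arbitrary Relations.}
This plan requires a complicated relation between requests and tour positions, whereas a letter only matches itself. We therefore replace requests and positions by words. The obvious encoding of a position is the concatenation of all requests related to it, but this makes the tour far longer than the client's sequence and destroys the bound. We show that {\em any} finite relation can be encoded with a length ratio of $16$ and a constant gap between related and unrelated pairs (Lemma~\ref{lma:relation}).

\smallskip\noindent{\bf Charging on a Tree.}
We substitute the tour into itself $k$ times and make the $j$th client hard at the $j$th level of the resulting tree. The online server need not follow this tour. Nevertheless, we can parse whatever it does, level by level, into complete tours and leftovers. The leftovers at different levels are disjoint, and client $j$ forces a large amount of them at level $j$.

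\subsection{Related Work}

\noindent{\bf Multi-threaded Online Problems.}
Paging and metrical task systems have also been studied with several request sequences~\cite{FS,FSS}. On a uniform metric, the $k$-client problem is multi-threaded paging with $k$ finite threads, a cache of one page, and no fairness constraint. Theorem~\ref{thm:main} shows that a linear dependence on the number of threads is unavoidable there.

\smallskip\noindent{\bf Reordering Buffer Management.}
In this problem, the server also chooses among $k$ visible requests, but they come from one common sequence. Englert, R\"acke, and Westermann~\cite{ERW} gave a ratio polylogarithmic in $k$ and $n$, and Kohler and R\"acke~\cite{KR} gave a deterministic ratio of $O(\log\Delta+\min\{\log n,\log k\})$ for aspect ratio $\Delta$. Our result rules out such bounds for the $k$-client problem.

\smallskip\noindent{\bf Sources of Our Tools.}
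We borrow the following. The walk in Section~\ref{sec:algo} is essentially the traversal of Borodin, Linial, and Saks~\cite{BLS}, and we claim no novelty for the upper bound. Accumulating an offline advantage from random fluctuations over many scales is familiar from lower bounds for task systems and the $k$-server problem~\cite{BKRS,BCR}. Products of instances were used by Jiang and Li~\cite{JL} to prove hardness of approximating shortest common supersequences. Shifts at many scales were used by Andoni and Krauthgamer~\cite{AK} in lower bounds for edit distance. Finally, our alphabet reduction uses words that oscillate at different frequencies, as in the deletion codes of Bukh, Guruswami, and H{\aa}stad~\cite{BGH}. All proofs below are self-contained.

\section{Preemptive Tour Algorithm}
\label{sec:algo}

In this section, we prove the upper bound in Theorem~\ref{thm:main}.

\smallskip\noindent
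{\em The {\bf depth} of a request is the length of the walk that begins at the server's starting point and follows the request's client up to this request.}

\smallskip\noindent
No schedule completes a request earlier than its depth. Hence, the following lemma gives the upper bound for both objectives.

\begin{lemma}
\label{lma:upper}
There is a deterministic algorithm that completes every request of depth $P$ by time $16\min\{k,n\}\cdot P$.
\end{lemma}

\begin{figure}
\begin{algorithmic}[1]
\IF{$S$ is a single vertex}
\RETURN{the walk that stays at $v$.}
\ENDIF
\STATE{Let $(v_1,v_2)$ be an edge of $S$ of maximum weight $w$. Its removal leaves subtrees $S_1\ni v,v_1$ and $S_2\ni v_2$.}
\STATE{Take $\tour(S_1,v,w)$. At its first visit to $v_1$, insert a move to $v_2$, the walk $\tour(S_2,v_2,w)$, and a move back to $v_1$.}
\RETURN{$B/w$ repetitions of the resulting closed walk.}
\end{algorithmic}
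\caption{The closed walk $\tour(S,v,B)$ on a subtree $S$, starting at $v$. The budget $B$ is a power of $2$ that is at least every edge weight in $S$.}
\label{alg:tour}
\end{figure}

\begin{proof}
First serve all requests of depth $0$. Then work in phases with doubling budgets $B$, beginning with the largest power of $2$ that is at most the distance to the nearest visible request. Each phase begins and ends at the starting point.

Suppose $k\leq n$. In a phase, make one round trip for each client, serving its remaining requests of depth at most $B$. The phase costs at most $2kB$. A request of depth $P>0$ is served in a phase with $B<2P$, and thus by time $8kP$.

Suppose $n<k$. Take a minimum spanning tree, and let the {\em weight} of an edge be its length rounded up to a power of $2$. Let $\beta(u,v)$ be the largest weight on the tree path from $u$ to $v$, with $\beta(u,u)=0$. Every edge on this path has length at most $d(u,v)$, so $\beta(u,v)<2d(u,v)$ for $u\neq v$. In a phase, follow $\tour(S,v,B)$ from Fig.~\ref{alg:tour} and serve whatever can be served on the way. Here, $v$ is the starting point, and $S$ is the subtree reachable from $v$ by edges of weight at most $B$.

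By induction, $\tour(S,v,B)$ visits all of $S$ and has length at most $2(|S|-1)B$. We claim that it serves every sequence of points in $S$ whose $\beta$-length is less than $B$. Cut such a sequence into $B/w$ consecutive parts, according to the interval $[iw,(i+1)w)$ that contains the $\beta$-length up to each point. Each part has $\beta$-length less than $w$, so it lies entirely in $S_1$ or entirely in $S_2$. By induction, one repetition serves it. This proves the claim.

A request of depth $P>0$ is therefore served by the first phase with $B\geq 2P$. This phase has $B<4P$ and ends by time $16nP$.
\end{proof}

\section{Preemptive Service for a Single Client}
\label{sec:single}

In this section, we prove Theorem~\ref{thm:align}. Products of words denote concatenation, in increasing order of the index. Intervals denote sets of integers.

\subsection{Encoding a Relation}

\begin{lemma}
\label{lma:relation}
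Fix any relation between $\{1,\ldots,N\}$ and a finite set $\cal P$. There are words $U_1,\ldots,U_N$ of a common length $\mu>0$, and words $W_p$ of length $16\mu$ for $p\in\cal P$, such that:
\begin{itemize}\itemsep0pt
\item If $j$ is related to $p$, then $U_j$ is a subsequence of $W_p$.
\item Otherwise, $\del(U_j,W_p)\geq\mu/32$.
\end{itemize}
\end{lemma}

\begin{proof}
The construction has two layers. In each, the longer word interleaves two tracks with a relative shift, and the shorter word tests the shift by alternating between the tracks.

\smallskip\noindent{\bf The inner layer.}
This layer tests congruence modulo $16^j$, where $j$ is chosen by the shorter word. Let $\rho_j=64^{N-j}$ and $M=256\rho_1$. Using distinct letters $a_i$ and $b_i$, define
$$Z(x)=a_0\,b_x\;a_1\,b_{x+1}\cdots a_{M-1}\,b_{x+M-1}.$$
We call the pair $a_i\,b_{x+i}$ {\em slot} $i$. For $\rho\in\{\rho_1,\ldots,\rho_N\}$, define
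$$Y(z,\rho)=\prod_{0\leq i<M/(4\rho)}A_iB_i,\qquad
A_i=\prod_{u\in[4i\rho,\,4i\rho+\rho)}a_u,\qquad
B_i=\prod_{u\in[4i\rho+2\rho,\,4i\rho+3\rho)}b_{z+u}.$$
Thus $|Z(x)|=2M$ and $|Y(z,\rho)|=M/2$. Divide $Y(z,\rho)$ into $M/(8\rho)\geq 32$ {\em groups} $A_iB_iA_{i+1}B_{i+1}$, for even $i$. The letters of $B_i$ that occur in $Z(x)$ lie in the slots $z-x+[4i\rho+2\rho,\,4i\rho+3\rho)$. This has two consequences.
\begin{itemize}\itemsep0pt
\item[(a)] If $|z-x|\leq\rho$, then $B_i$ lies within the slots $[4i\rho+\rho,\,4i\rho+4\rho)$. So $Y(z,\rho)$ is a subsequence of $Z(x)$.
\item[(b)] If $|z-x|\geq3\rho$, then the letters of $B_i$ in $Z(x)$ either all precede $A_i$ or all follow $A_{i+1}$. So every order-preserving matching of a group into $Z(x)$ leaves at least $\rho$ of its letters unmatched.
\end{itemize}
For an integer $t\geq0$, let $t_1,t_2,\ldots$ be its digits in base $16$, least significant first, and let $\phi(t)=4\sum_{i=1}^N t_i\rho_i$. Note that $60\sum_{i>j}\rho_i<\rho_j$. Hence $|\phi(t)-\phi(u)|\leq\rho_j$ if $t\equiv u\pmod{16^j}$. Otherwise, $t$ and $u$ first differ in a digit $i\leq j$, and $|\phi(t)-\phi(u)|\geq3\rho_i\geq3\rho_j$.

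Write $Z_t=Z(\phi(t))$ and $Y_{j,u}=Y(\phi(u),\rho_j)$. We say that $Y_{j,u}$ {\em fits} $Z_t$ if $t\equiv u\pmod{16^j}$. Then (a) applies to pairs that fit, and (b) to pairs that do not.

\smallskip\noindent{\bf The outer layer.}
Let $Z'_t$ and $Y'_{j,u}$ be copies of these words on a disjoint alphabet. Let $J=16^N$. For $p\in\cal P$, let $y_p$ be the integer in $[0,J)$ whose $j$th digit is $0$ if $j$ is related to $p$, and $8$ otherwise. Writing $\ell=16^{j-1}$, define
$$W_p=\prod_{0\leq t<J}Z_t\,Z'_{t+y_p},\qquad
U_j=\prod_{0\leq i<J/(4\ell)}\Bigg(\prod_{u\in[4i\ell,\,4i\ell+\ell)}Y_{j,u}\Bigg)\Bigg(\prod_{u\in[4i\ell+2\ell,\,4i\ell+3\ell)}Y'_{j,u}\Bigg).$$
Then $\mu=|U_j|=JM/4$ and $|W_p|=4JM=16\mu$. We call $Z_tZ'_{t+y_p}$ {\em column} $t$, and the two parenthesized products the {\em runs} with index $i$. The individual words $Y,Y',Z,Z'$ are called {\em pieces}. Let $e=y_p\bmod\ell$.

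Suppose $j$ is related to $p$, so that $y_p\equiv e\pmod{16\ell}$. Then $Y_{j,u}$ fits in column $u$, and $Y'_{j,u}$ fits in column $u-e$. Since $0\leq e<\ell$, these columns increase along $U_j$. By (a), $U_j$ is a subsequence of $W_p$.

Now suppose $j$ is not related to $p$, so that $y_p\equiv e+8\ell\pmod{16\ell}$. Fix an order-preserving matching of letters of $U_j$ to equal letters of $W_p$. Call a run {\em anchored} if one of its pieces has a letter matched into a piece that it fits. Suppose both runs with index $i$ are anchored, by $Y_{j,u}$ in column $t$ and by $Y'_{j,u'}$ in column $t'$. Then $t'\geq t$, and
$$t'-t\equiv 8\ell+(u'-u-e)\pmod{16\ell},\qquad 0<u'-u-e<3\ell.$$
It follows that $t'-t>8\ell$. The ranges from $t$ to $t'$ for different indices share at most their endpoints. So at most $J/(8\ell)$ of the $J/(4\ell)$ indices have both runs anchored.

The runs that are not anchored therefore contain at least $J/8$ pieces, and hence at least $JM/(64\rho_j)\geq4J$ groups. Fewer than $2J$ groups have letters matched into more than one piece of $W_p$, because each boundary between pieces is straddled by at most one group. By (b), each of the remaining groups in these runs has at least $\rho_j$ unmatched letters. There are at least $JM/(128\rho_j)$ such groups, so at least $JM/128=\mu/32$ letters are unmatched.
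\end{proof}

\subsection{The Instance}

Fix an odd integer $q\geq\max\{64,2/\epsilon\}$, and set
$$s=q^4,\qquad d_j=2\cdot3^{j-1}\quad(1\leq j\leq s),\qquad Q=3^s,\qquad T=q^5d_s.$$
Note that $T\geq16Q$. A vector $b\in\{0,1\}^s$ represents the even offset $x(b)=\sum_jb_jd_j\in[0,Q)$. Since $\sum_{i<j}d_i<d_j/2$, considering the largest coordinate in which two vectors differ gives
\begin{equation}
\label{eq:offset}
\sum_{j:\,b_j\neq b'_j}d_j\leq3\,|x(b)-x(b')|.
\end{equation}

We draw a {\em target} $r(t)\in\{0,1\}^s$ for each time $t=1,\ldots,T$ as follows. For coordinate $j$, divide time into consecutive {\em periods} of length $q^2d_j$. The bit $r_j(t)$ is constant in each period, and its values in all periods of all coordinates are independent and uniform.

\smallskip\noindent
{\em A vector $b$ is {\bf close} to $r$ if they agree in at least $s/2+q^2$ coordinates. A pair $(t,r)$ is {\bf related} to a position $p\in\{1,\ldots,T+Q\}$ if $p=t+x(b)$ for some $b$ that is close to $r$.}

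\smallskip\noindent
Apply Lemma~\ref{lma:relation} to this relation, and let
$$h=\prod_{p=1}^{T+Q}W_p,\qquad\sigma=\prod_{t=1}^TU_{(t,r(t))}.$$
We call the factors {\em blocks}. In both words, we write the odd-numbered blocks in one copy of the alphabet and the even-numbered blocks in a disjoint copy. Since offsets are even, related blocks use the same copy. We have $|\sigma|=\mu T$ and $16\mu T\leq|h|\leq17\mu T$.

\subsection{The Offline Cost}

\begin{lemma}
\label{lma:offline}
$\ex[\del(\sigma,h)]\leq\epsilon|h|$.
\end{lemma}

\begin{proof}
We forward time separately for each coordinate. Group the periods of coordinate $j$ into consecutive batches of $q^3$. Throughout a batch, let $b_j(t)$ be the majority of the $q^3$ target bits in this batch.

Fix $t$, and write $q^3=2m+1$. The events $b_j(t)=r_j(t)$ are independent over $j$, and each has probability
$$\frac12+\frac12\binom{2m}{m}4^{-m}\geq\frac12+\frac1{4\sqrt m}\geq\frac12+\frac{1}{4q^{3/2}}.$$
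The number of agreements has mean at least $s/2+q^{5/2}/4$ and variance at most $q^4/4$. Since $q^2\leq q^{5/2}/8$, Chebyshev's inequality shows that $b(t)$ fails to be close to $r(t)$ with probability at most $16/q$.

Coordinate $j$ changes at most $T/(q^5d_j)$ times, so the total variation of $x(b(t))$ is at most $sT/q^5=T/q$. Let $p(t)=t+x(b(t))$, and call $t$ a {\em record} if $p(t)>p(t')$ for all $t'<t$. Consider the nonnegative quantity $\max_{t'\leq t}p(t')-p(t)$. It is $0$ at a record. At any other time, it changes by $x(b(t-1))-x(b(t))-1$. Hence at most $T/q$ times are not records.

Delete block $t$ of $\sigma$ unless $t$ is a record and $b(t)$ is close to $r(t)$. Each remaining block is a subsequence of block $p(t)$ of $h$, and these positions increase. The expected number of deleted letters is at most $17\mu T/q\leq2|h|/q\leq\epsilon|h|$.
\end{proof}

\subsection{The Online Cost}

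Fix an online aligner, and denote its cost by $\mu f$. We first extract a movement on the line of offsets from its decisions.

\smallskip\noindent
{\em A time $t$ is {\bf good} if block $t$ of $\sigma$ has a matched letter, all its matched letters lie in a single block $p$ of $h$, and $(t,r(t))$ is related to $p$. At a good time, the aligner's {\bf state} $b(t)$ is the vector with $x(b(t))=p-t$. At other times $b(t)=b(t-1)$, and $b(0)=0$.}

\smallskip\noindent
Since $x$ is injective, $b(t)$ is well defined and is close to $r(t)$ at every good time. Since the aligner is online, $b(t)$ depends only on $r(1),\ldots,r(t)$. Let $\Gamma$ be the number of good times, and let $V=\sum_t|x(b(t))-x(b(t-1))|$.

\begin{lemma}
\label{lma:movement}
$V\leq4f+Q$ and $\Gamma\geq T-33f-Q$.
\end{lemma}

\begin{proof}
Call a block of $\sigma$ {\em touched} if it has a matched letter. At most $f$ blocks are untouched. For a touched block $t$, let $p_t^-$ and $p_t^+$ be the first and last blocks of $h$ that it is matched into. Add two artificial touched blocks $0$ and $T+1$, with $p_0^\pm=0$ and $p_{T+1}^\pm=T+Q+1$. List the offsets $p_t^--t$ and $p_t^+-t$ of all touched blocks in order. This list starts at $0$ and ends at $Q$.

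The list can decrease only between consecutive touched blocks $t<t'$. If $t'=t+1$, it does not decrease, because adjacent blocks use disjoint alphabets and so $p_{t'}^->p_t^+$. Otherwise, it decreases by at most $t'-t$, which is at most twice the number of untouched blocks in between. The total decrease is thus at most $2f$, and the total increase is at most $2f+Q$. The offsets at good times form a sublist, so $V\leq4f+Q$.

A block with $p_t^+>p_t^-$ contributes at least $2$ to the increase, so there are at most $f+Q$ such blocks. Any other block that is not good is untouched, or is matched into one unrelated block. By Lemma~\ref{lma:relation}, it costs at least $\mu/32$, so there are at most $32f$ of these.
\end{proof}

Next, we show that without knowledge of the future, many good times require much movement.

\begin{lemma}
\label{lma:good}
$\ex[\Gamma]\leq T/2+3\,\ex[V]$.
\end{lemma}

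\begin{proof}
Fix $t$. Let $\tau_j\leq t$ be the first time of the current period of coordinate $j$, and let $\xi_j$ indicate the event $b_j(\tau_j-1)=r_j(t)$. Expose the target bits in the order in which their periods begin, breaking ties arbitrarily. When $r_j(t)$ is exposed, $b_j(\tau_j-1)$ is already determined. So $\xi_1,\ldots,\xi_s$ are independent uniform bits, and
$$\ex\Big|\sum_j\xi_j-s/2\Big|\leq\sqrt s/2=q^2/2.$$
Let $F(t)$ be the number of coordinates with $b_j(t)\neq b_j(\tau_j-1)$. If $t$ is good, then $s/2+q^2\leq\sum_j\xi_j+F(t)$. Therefore,
$$q^2\Pr[t\text{ is good}]\leq q^2/2+\ex[F(t)].$$
A change of coordinate $j$ can contribute to $F(t)$ only during the period in which it occurs, which has length $q^2d_j$. By~\eqref{eq:offset}, $\sum_tF(t)\leq3q^2V$. Summing over $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:align}]
The offline bound is Lemma~\ref{lma:offline}. By Lemmas~\ref{lma:movement} and~\ref{lma:good},
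$$T-33\,\ex[f]-Q\leq T/2+12\,\ex[f]+3Q.$$
Since $Q\leq T/16$, this gives $\ex[f]\geq T/180$. The expected online cost is at least $\mu T/180\geq|h|/3060$.
\end{proof}

\section{The Supersequence Game: $k$ Clients}
\label{sec:many}

We now prove Theorem~\ref{thm:game}. We first use a large alphabet, and then reduce its size.

\subsection{Construction}

Take $h$ and $\sigma$ from Theorem~\ref{thm:align} with $\epsilon=1/k$, and fix any integer $G\geq2k$. Let $g$ be the concatenation of $G$ copies of $h$ on disjoint alphabets. Let $\Sigma$ be the union of these alphabets, and let $\lambda=|g|=G|h|$. A {\em random pass} is a concatenation of $G$ independent samples of $\sigma$, written in the same $G$ alphabets in the same order. Each of these samples is called a {\em segment}.

The letters of the game are tuples $(a_k,\ldots,a_1)\in\Sigma^k$. The tour $H$ is the word produced by $k$ nested loops, in which each $a_i$ runs through $g$ and $a_k$ is outermost. Word $j$ is produced by the same loops, except that every execution of the loop for $a_j$ runs through a fresh, independent random pass. All words have length at most $L=\lambda^k$. Word $j$ contains $G\lambda^{k-j}$ segments, and each letter of a segment expands into $\lambda^{j-1}$ letters of the word.

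\begin{lemma}
\label{lma:scs}
$\ex[\scs]\leq2L$.
\end{lemma}

\begin{proof}
Word $j$ becomes a subsequence of $H$ if we delete the expansions of $\del(\sigma,h)$ letters from each of its segments $\sigma$. In expectation, this removes at most $G\lambda^{k-j}\cdot\epsilon|h|\cdot\lambda^{j-1}=L/k$ letters. Inserting the removed letters of all $k$ words into $H$ gives a common supersequence.
\end{proof}

\subsection{Analysis}

Fix a player. An {\em address of level $j$}, for $0\leq j\leq k$, is a tuple $\alpha=(a_k,\ldots,a_{j+1})$. The addresses form a tree whose leaves are the letters of the game. Let $H(\alpha)$ be the word produced by fixing $\alpha$ and letting the remaining $j$ loops run through $g$. We parse the emitted letters from the leaves upward.

\smallskip\noindent
{\em Emitting a letter is an {\bf event} at that address of level $0$. Each address $\alpha$ of positive level has a pointer into $g$, initially at the first position. An event at a child $(\alpha,a)$ advances this pointer if the pointer is at a letter equal to $a$. Otherwise, the event is a {\bf leftover}. When the pointer passes the end of $g$, it returns to the first position, and an event occurs at $\alpha$ in the same step.}

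\smallskip\noindent
Let $N_j$ be the number of events of level $j$, and let $X_j$ be the number of leftovers of level $j-1$. Each event of level $j$ uses up $\lambda$ events of level $j-1$ that are not leftovers, so
\begin{equation}
\label{eq:parse}
N_{j-1}\geq X_j+\lambda N_j.
\end{equation}

\begin{lemma}
\label{lma:event}
If the letters emitted in an interval of steps contain $H(\alpha)$ as a subsequence, then an event occurs at $\alpha$ in this interval.
\end{lemma}

\begin{proof}
This is immediate at level $0$. At a higher level, induction gives events at $(\alpha,g_1),\ldots,(\alpha,g_\lambda)$, in this order, within the interval. Suppose the pointer of $\alpha$ is at position $i$ when the interval begins. For $i'=i,\ldots,\lambda$ in turn, the pointer has passed position $i'$ once the $i'$th of these events has occurred. In particular, it passes the end of $g$.
\end{proof}

The next lemma charges the difficulty of word $j$ to the leftovers of a single level. Let $\pi_j$ be the probability that word $j$ is unfinished when the player stops.

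\begin{lemma}[Main Lemma]
\label{lma:charge}
For $1\leq j\leq k$, we have $\ex[X_j]+|h|\,\ex[N_j]\geq(c-\pi_j)\lambda^{k-j+1}$.
\end{lemma}

\begin{proof}
Consider one segment $\sigma$ of word $j$, and let $\alpha$ be the address of level $j$ given by the outer loops. Condition on all other segments of all words. We turn the player into an online aligner for $\sigma$ and the corresponding copy of $h$ in $g$.

A letter $a$ of $\sigma$ expands into $H(\alpha,a)$. Its {\em interval} consists of the steps from the first step at which word $j$ shows this expansion through the step that consumes its last letter. Knowing $\sigma$ only up to the current letter, the aligner can simulate the player to the end of this interval. By Lemma~\ref{lma:event}, the interval contains an event at $(\alpha,a)$. If the first such event is a leftover, the aligner pays for $a$. Otherwise, it matches $a$ to the position that the pointer of $\alpha$ passes at this event. There are two exceptions: once the player stops, or once an event occurs at $\alpha$ in one of the intervals of this segment, the aligner pays for the current letter and all later letters.

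The pointer only moves forward between events at $\alpha$, and the copies of $h$ use disjoint alphabets. So the matched positions lie in the correct copy of $h$ and increase, and this is a valid online aligner. Its cost is at most the number of leftovers of level $j-1$ in the intervals of the segment, plus $|h|$ if an exception occurs. By Theorem~\ref{thm:align}, the expected cost is at least $c|h|$.

Now remove the conditioning and sum over the $G\lambda^{k-j}$ segments of word $j$. Their intervals are disjoint, so each leftover and each event of level $j$ is counted at most once. Stopping causes an exception only if word $j$ is unfinished. Hence
$$c|h|\cdot G\lambda^{k-j}\leq\ex[X_j]+|h|\,\ex[N_j]+\pi_j|h|\cdot G\lambda^{k-j}.$$
Since $G|h|=\lambda$, the lemma follows.
\end{proof}

\begin{lemma}
\label{lma:large}
Every player has expected cost at least $ckL/2$.
\end{lemma}

\begin{proof}
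We may assume that $\ex[N_0]$ is finite. Let $\nu_j=\ex[N_j]/\lambda^{k-j}$. By~\eqref{eq:parse} and Lemma~\ref{lma:charge},
$$\nu_{j-1}\geq c-\pi_j+(1-1/G)\,\nu_j.$$
We have $\nu_k\geq0$, and $1/2\leq(1-1/G)^i\leq1$ for $0\leq i<k$. Thus $\nu_0+\sum_j\pi_j\geq ck/2$. The left side is the expected cost divided by $L$.
\end{proof}

\subsection{Reducing the Alphabet}

Rename the letters of the large alphabet as $0,\ldots,m-1$, and let $\ell=n^m$. Replace letter $x$ by the {\em codeword}
$$\big(1^r\,2^r\cdots n^r\big)^{\ell/(nr)},\qquad r=n^x,$$
where exponents on words denote repetition. Every codeword has length $\ell$. We show that different codewords can share few steps.

\begin{lemma}
\label{lma:code}
Consider an order-preserving matching of equal letters between two words, each consisting of at most $L$ codewords. At most $4L\ell/n$ matched pairs join codewords of different letters.
\end{lemma}

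\begin{proof}
Group the matched pairs by the two codeword occurrences that they join. Since the matching preserves order, there are at most $2L$ groups, and different groups span disjoint substrings in each word.

Consider a group that spans substrings $P$ and $P'$ of codewords with run lengths $r<r'$. Then $r\leq r'/n\leq\ell/n^2$. The substring $P'$ meets at most $|P'|/r'+2$ runs. The letters matched to one such run are all equal. They span a substring $I$ of $P$, which contains at most $|I|/n+r$ copies of any letter. These substrings are disjoint for different runs. So the group has at most
$$|P|/n+r\,(|P'|/r'+2)\leq(|P|+|P'|)/n+2\ell/n^2$$
pairs. The sum over all such groups is at most $2L\ell/n+4L\ell/n^2\leq4L\ell/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Encode the $k$ words constructed above, and use the length bound $L\ell$. It can be made arbitrarily large by increasing $G$. Encoding a common supersequence shows that the coded words have $\ex[\scs]\leq2L\ell$, by Lemma~\ref{lma:scs}.

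Given a player for the coded words, we simulate it to play the original game. For each original letter $x$, count the steps in which at least one word consumes a letter from a codeword of $x$. Whenever this count reaches a multiple of $\ell$, emit $x$. Consume $x$ in every original word whose current codeword stands for an occurrence of $x$ that is not yet consumed. Finishing a codeword of $x$ takes $\ell$ counted steps, so the original letter is consumed no later than the step that finishes its codeword. The next original letter is therefore known in time to continue the simulation. We stop when the simulated player stops. At that point, an original word can be unfinished only if its coded word is unfinished.

A step that increases $i\geq1$ counters is shared by at least $i-1$ pairs of words that are in codewords of different letters. By Lemma~\ref{lma:code}, the sum of all counters exceeds the number of coded steps by at most $\binom k2\cdot4L\ell/n\leq2k^2L\ell/n$. Hence, by Lemma~\ref{lma:large}, the expected cost of the simulated player is at least
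$$\ell\cdot ckL/2-2k^2L\ell/n\geq ckL\ell/4,$$
where we used $n\geq8k/c$.
\end{proof}

\section{General Metrics}
\label{sec:metrics}

It remains to simulate the game in a given metric space. We replace each letter by a long oscillation between a point and its nearest neighbor. All letters then cost about the same, whatever the geometry.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Lemma~\ref{lma:upper}. For the lower bound, recall that $8/c=24480$. There is nothing to prove if $n<24480$. Otherwise, let $k'=\min\{k,\lfloor n/24480\rfloor\}$, which is $\Omega(\min\{k,n\})$. We use only $k'$ clients, and a set $S$ of $24480k'$ points that includes the starting point. We may assume that the algorithm moves directly between the requests that it serves, so it stays in $S$.

Let $D$ be the diameter of $S$. For $u\in S$, let $\bar u$ be a nearest other point of $S$, and let $R_u=\lceil D/d(u,\bar u)\rceil$. Draw $k'$ words over the alphabet $S$ from Theorem~\ref{thm:game}. Turn each word into a client by replacing every letter $u$ with the block of requests $(\bar u\,u)^{R_u}$.

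\smallskip\noindent{\bf The offline server.}
Follow the blocks of a shortest common supersequence. Each block costs at most $D+2R_u\,d(u,\bar u)\leq5D$. This serves all clients with an expected total distance of at most $10LD$.

\smallskip\noindent{\bf The online server.}
An online algorithm gives a player for the game. The player emits $u$ at every $R_u$th arrival of the server at $u$. It consumes $u$ in every word whose client is in the block of an occurrence of $u$ that is not yet consumed. Serving a block of $u$ requires $R_u$ arrivals at $u$ after the first request of the block is served. So the letter is consumed by the time its block is finished, and the next letter is known in time. Each arrival at $u$ costs at least $d(u,\bar u)$. Thus, at any moment, the distance traveled is at least $D$ times the number of letters emitted. Let $\gamma=c/4$.

\smallskip\noindent{\bf Case (a): total distance.}
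Run the algorithm to the end. By Theorem~\ref{thm:game}, its expected distance is at least $\gamma k'LD$.

\smallskip\noindent{\bf Case (b): average completion time.}
Let $K$ be an upper bound on the number of requests of any client, and append to each client $K$ copies of its last request. The offline server travels no farther, so its expected average completion time is at most $10LD$. Stop the player just before the first move, if any, that would take the online distance above $\gamma k'LD/2$. It has then made at most $\gamma k'L/2$ steps. By Theorem~\ref{thm:game}, the expected number of unfinished words is at least $\gamma k'/2$. The client of each such word has $K$ requests with completion time above $\gamma k'LD/2$. There are at most $2k'K$ requests in all, so the expected average completion time is at least $\gamma^2k'LD/8$.

\smallskip
In both cases, the expected online cost is $\Omega(k'LD)$ and the expected optimum is at most $10LD$. The bounds hold for every deterministic algorithm, and hence for every randomized one. Finally, $L$ can be arbitrarily large while $S$ is fixed, so an additive constant does not help.
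\end{proof}

\begin{thebibliography}{99}\itemsep0pt

\bibitem{ATUW}
H.~Alborzi, E.~Torng, P.~Uthaisombut, and S.~Wagner.
The $k$-client problem.
{\em Journal of Algorithms}, 41(2):115--173, 2001. Preliminary version in SODA 1997.

\bibitem{AK}
A.~Andoni and R.~Krauthgamer.
The computational hardness of estimating edit distance.
{\em SIAM Journal on Computing}, 39(6), 2010.

\bibitem{AGGP}
Y.~Azar, A.~Ganesh, R.~Ge, and D.~Panigrahi.
Online service with delay.
In {\em STOC}, 2017. arXiv:1708.05611.

\bibitem{BKRS}
A.~Blum, H.~Karloff, Y.~Rabani, and M.~Saks.
A decomposition theorem for task systems and bounds for randomized server problems.
{\em SIAM Journal on Computing}, 30(5), 2000.

\bibitem{BLS}
A.~Borodin, N.~Linial, and M.~Saks.
An optimal on-line algorithm for metrical task system.
{\em Journal of the ACM}, 39(4), 1992.

\bibitem{BCR}
S.~Bubeck, C.~Coester, and Y.~Rabani.
The randomized $k$-server conjecture is false!
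In {\em STOC}, 2023.

\bibitem{BGH}
B.~Bukh, V.~Guruswami, and J.~H{\aa}stad.
An improved bound on the fraction of correctable deletions.
{\em IEEE Transactions on Information Theory}, 63(1), 2017.

\bibitem{ERW}
M.~Englert, H.~R\"acke, and M.~Westermann.
Reordering buffers for general metric spaces.
{\em Theory of Computing}, 6:27--46, 2010.

\bibitem{FSS}
E.~Feuerstein, S.~Seiden, and A.~Strejilevich de Loma.
On multi-threaded metrical task systems.
{\em Journal of Discrete Algorithms}, 4(3), 2006.

\bibitem{FS}
E.~Feuerstein and A.~Strejilevich de Loma.
On-line multi-threaded paging.
{\em Algorithmica}, 32(1), 2002.

\bibitem{JL}
T.~Jiang and M.~Li.
On the approximation of shortest common supersequences and longest common subsequences.
{\em SIAM Journal on Computing}, 24(5), 1995.

\bibitem{KR}
M.~Kohler and H.~R\"acke.
Reordering buffer management with a logarithmic guarantee in general metric spaces.
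In {\em ICALP}, 2017.

\end{thebibliography}

\end{document}
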